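\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newcommand{\annsection}[1]{\bigskip\stepcounter{section}\noindent{\bf \thesection. #1. }}
\newcommand{\annsubsection}[1]{\bigskip\stepcounter{subsection}\noindent{\it \thesubsection. #1.}\par\smallskip}
\newcommand{\stat}[2]{\medskip\noindent{\bf #1} {\it #2}\par\medskip}
\newcommand{\pf}{\noindent{\it Proof. }}
\newcommand{\epf}{\hfill$\Box$\par\medskip}
\def\R{\mathbb R}
\def\one{\mathbf 1}
\def\lip{\mathop{\rm lip}}
\def\Cut{\mathop{\rm Cut}}
\def\diam{\mathop{\rm diam}}
\def\dist{\mathop{\rm dist}}
\def\dv{\mathop{\rm div}}
\def\eps{\varepsilon}
\title{On Non-Branching via Measure Contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A space with the measure contraction property $MCP(K,N)$ is shown to be essentially non-branching if and only if optimally transported geodesics do not branch at first order. This is the case whenever the space is infinitesimally strictly convex. All such spaces have negligible cut loci and unique optimal maps, and they satisfy the segment and $L^1$-Poincar\'e inequalities. Among infinitesimally strictly convex spaces $CD(K,N)$ is a local property.
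\end{abstract}

\annsection{Introduction} Synthetic lower Ricci bounds on a metric measure space $(X,d,m)$ are mostly used together with some hypothesis on the branching of geodesics. Von Renesse \cite{vR} deduced the segment inequality of Cheeger--Colding \cite{CC}, and with it a local $L^1$-Poincar\'e inequality, from the measure contraction property $MCP(K,N)$ when cut loci are negligible (cf.\ also \cite{LV}). He observed that $(\R^n,\|\cdot\|_1)$ has this property although it branches everywhere, and asked which further assumptions prevent branching of positive mass. The form of non-branching that has since become standard is the \emph{essential} one of Rajala--Sturm \cite{RS}. It underlies the existence of optimal maps \cite{CMo2,Ke}, the localization method \cite{CMo1} and the globalization theorem \cite{CMi}. It is known for strong $CD(K,\infty)$ spaces, in particular for $RCD$ spaces \cite{RS,GRS} (see also \cite{De}), and under an approximate barycenter inequality \cite{HL}. These criteria ask for more than the curvature-dimension condition, and they do not apply to $MCP$. Without a hypothesis on branching, Rajala \cite{R1} proved the $L^1$-Poincar\'e inequality under $CD(K,N)$, and Eriksson-Bique \cite{EB} proved the $L^p$-inequality under $MCP(K,N)$ for $p>N+1$.

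In this note we show that branching under measure contraction is a first order phenomenon. An $MCP(K,N)$ space is essentially non-branching if and only if geodesics belonging to one optimal transport are, almost everywhere, tangent where they meet. Moreover, essential non-branching holds as soon as the space is infinitesimally strictly convex in the sense of Gigli \cite{G2}, which is to say that its tangent norms have no flat pieces. No modulus of convexity and no regularity of these norms is required. Thus the flat faces in von Renesse's example, and in the later examples \cite{R2,KR,Ma}, are the only source of essential branching. Three consequences are drawn for strictly convex spaces: the segment and $L^1$-Poincar\'e inequalities under $MCP(K,N)$, the local-to-global property of $CD(K,N)$, and the existence of stable classes of essentially non-branching spaces containing any prescribed strictly convex norm.

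The main step is a Gronwall estimate for the set of points from which two given targets can both be reached. It comes from inclusion-exclusion and uses no second derivatives. The auxiliary tools are known. The splitting of a set among finitely many targets and the comparison at the initial time follow Gigli \cite{G1} and Cavalletti--Huesmann \cite{CH}. Velocities are computed as in the first order differentiation formula of \cite{AGS,G2}.

We do not settle whether the $L^1$-Poincar\'e inequality holds in every $MCP(K,N)$ space, that is, also in the presence of flat faces.

\annsection{Preliminary study: Two closed sets moved by one vector field}

The mechanism is easiest to see in $\R^n$. Let $b$ be a bounded Borel vector field on $(0,1)\times\R^n$. For a bounded, relatively closed set $D\subset(0,1)\times\R^n$ with time slices $D_t$ consider the distribution
\[ \mathcal L(D)=\partial_t\one_D+\dv(b\,\one_D). \]

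\stat{Proposition 1.}{Suppose that $\mathcal L(D)$ is a function bounded by $\kappa$ for each of the sets $D=D^1$, $D^2$, $D^1\cup D^2$. Then $w(t)=|D^1_t\cap D^2_t|$ satisfies $|w'|\le3\kappa w$ in the sense of distributions.}

\pf Put $W=D^1\cap D^2$. Since $\one_W=\one_{D^1}+\one_{D^2}-\one_{D^1\cup D^2}$, the distribution $\mathcal L(W)$ is a function bounded by $3\kappa$. It vanishes on the open complement of $W$, so $|\mathcal L(W)|\le3\kappa\one_W$. Now test with functions which near $W$ depend only on $t$. \epf

We shall take for $D^i$ the region swept out by those geodesics of an optimal transport which end in a set $B_i$. Contraction towards the future bounds $\mathcal L(D^i)$ from below, and contraction towards the past bounds it from above, provided both contractions have the same velocity $b$. If $B_1$ and $B_2$ are disjoint and compact, then $w$ vanishes near $t=1$ and hence everywhere. So no set of positive measure can travel to both targets.

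The proviso is what fails for a norm with a flat face. In the plane the points from which a target is reached within that face form a wedge. The first contraction has to move along the sides of the wedge, whereas the second one crosses them.

\annsection{Non-branching on metric measure spaces with lower Ricci bounds}

\annsubsection{Measure contraction and first order conditions}

Throughout, $(X,d)$ is a proper geodesic space, $m$ is a Radon measure with full support, and $1<N<\infty$. Geodesics are minimizing, have constant speed and are defined on $[0,1]$ unless stated otherwise. The length of $\gamma$ is $\ell(\gamma)$, and $e_t(\gamma)=\gamma_t$. We write $\Gamma(A,B)$ for the geodesics from $A$ to $B$ and $Z_t(A,B)=e_t\Gamma(A,B)$. The set of points joined to $y$ by more than one geodesic is $\Cut(y)$.

A set $\Sigma\subset X\times X$ is called \emph{monotone} if it is $d^2$-cyclically monotone, and a geodesic lies \emph{over} $\Sigma$ if $(\gamma_0,\gamma_1)\in\Sigma$. An \emph{optimal plan} between $\mu_0,\mu_1\in\mathcal P_2(X)$ is a probability measure on geodesics whose endpoints form an optimal coupling for the cost $d^2$. Its support lies over a monotone set. Conversely, a compactly supported probability measure on the geodesics over a monotone set is an optimal plan \cite[Theorem 5.10]{V}.

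\stat{Definition. (\cite{RS})}{$(X,d,m)$ is essentially non-branching if every optimal plan between absolutely continuous measures is concentrated on a set of geodesics no two of which agree on a nontrivial initial interval.}

The curvature conditions below become weaker as $K$ decreases, so in the estimates we may take $K\le0$. Put $k=\sqrt{|K|/(N-1)}$ and
\[ \beta_t(\theta)=(1-t)\Bigl(\frac{\sinh((1-t)k\theta)}{\sinh(k\theta)}\Bigr)^{N-1}, \]
which is read as $(1-t)^N$ if $k\theta=0$. The logarithmic derivative of $\sinh(x)/x$ is at most $1$, and therefore
\begin{equation}\label{beta}
\beta_t(\theta)\ge(1-t)^Ne^{-t(N-1)k\theta}.
\end{equation}

\stat{Definition. (\cite{O})}{$(X,d,m)$ satisfies $MCP(K,N)$ if for every $y\in X$ and every Borel set $A$ with $0<m(A)<\infty$ there is a measure $\Pi$ on $\Gamma(A,y)$ with $e_{0*}\Pi=m|_A$ and $e_{t*}(\beta_t(\ell)\,\Pi)\le m$ for all $t\in[0,1]$.}

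For $CD(K,N)$ we refer to \cite{St}. Its local version $CD_{loc}(K,N)$ requires the defining inequality only for measures supported in a suitable neighbourhood of any given point. All that is needed from these conditions is the following local contraction property.

\stat{Proposition 2.}{If $(X,d,m)$ satisfies $MCP(K,N)$ or $CD_{loc}(K,N)$, then every point has a neighbourhood $U$ and a constant $C$ such that
\begin{equation}\label{LC}\tag{LC}
m(Z_t(A,y))\ge(1-Ct)\,m(A)
\end{equation}
for all $y\in U$, all compact $A\subset U$ and all $t\in[0,1]$.}

\pf Under $MCP(K,N)$ this is immediate from \eqref{beta}. Under $CD_{loc}(K,N)$ choose $U$ small and open, and let $\rho_tm$ be the interpolation which the definition provides between the normalized restrictions of $m$ to $A$ and to $\bar B_\eps(y)\subset U$. Jensen's inequality and the defining inequality, with the term of the second endpoint dropped, give
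\[ m\bigl(Z_t(A,\bar B_\eps(y))\bigr)^{1/N}\ge\int\rho_t^{1-1/N}dm\ge\inf_{\theta\le\diam U}\beta_t(\theta)^{1/N}\,m(A)^{1/N}. \]
As $\eps\downarrow0$ the compact sets on the left decrease to $Z_t(A,y)$. \epf

For a locally Lipschitz function $f$ let $|Df|$ be its minimal $q$-weak upper gradient \cite{AGS,G2}, for one fixed $q\in(1,\infty)$. The reader may equally take for $|Df|$ the pointwise Lipschitz constant $\lip f$, since only the following properties are used. The map $f\mapsto|Df|$ is local, it is a seminorm $m$-a.e., and $|Df|\le\lip f$. Moreover
\begin{equation}\label{ug}
\int|f(\gamma_1)-f(\gamma_0)|\,d\pi\le\int\!\!\int_0^1|Df|(\gamma_t)\,\ell(\gamma)\,dt\,d\pi
\end{equation}
for each compactly supported finite measure $\pi$ on geodesics whose marginals $e_{t*}\pi$ are bounded by a fixed multiple of $m$. By convexity the limits
\[ D^\pm f(\nabla g)=\lim_{\eps\to0^\pm}\frac{|D(g+\eps f)|^2-|Dg|^2}{2\eps} \]
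exist $m$-a.e.\ along rational $\eps$, and $D^-f(\nabla g)\le D^+f(\nabla g)$.

\stat{Definition. (\cite{G2})}{$(X,d,m)$ is infinitesimally strictly convex if $D^+f(\nabla g)=D^-f(\nabla g)$ holds $m$-a.e.\ for all locally Lipschitz $f,g$.}

By locality it suffices to test compactly supported functions. In a normed space the condition says that the dual norm is differentiable away from the origin, which is equivalent to strict convexity of the norm. Our second first order condition involves only the metric and the null sets of $m$.

\stat{Definition.}{$(X,d,m)$ is first order non-branching if for every monotone $\Sigma$ and $dt\otimes m$-almost every $(s,z)\in(0,1)\times X$, any two geodesics $\gamma,\gamma'$ over $\Sigma$ with $\gamma_s=\gamma'_s=z$ satisfy $d(\gamma_t,\gamma'_t)=o(|t-s|)$ as $t\to s$.}

\stat{Theorem.}{Let $(X,d,m)$ satisfy \eqref{LC}, and consider the following property.
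\begin{itemize}
\item[\rm(U)] For every monotone $\Sigma$ and $m$-almost every $x$, at most one geodesic over $\Sigma$ starts at $x$.
\end{itemize}
Then:
\begin{itemize}
\item[\rm(a)] If $(X,d,m)$ is infinitesimally strictly convex, then {\rm(U)} holds.
\item[\rm(b)] {\rm(U)} holds if and only if $(X,d,m)$ is first order non-branching.
\item[\rm(c)] If {\rm(U)} holds, then $m(\Cut(y))=0$ for every $y$. Any $\mu_0,\mu_1\in\mathcal P_2(X)$ with $\mu_0\ll m$ are joined by exactly one optimal plan, this plan is induced by a map, and $(X,d,m)$ is essentially non-branching.
\item[\rm(d)] Under $MCP(K,N)$ essential non-branching is equivalent to {\rm(U)}.
\end{itemize}}

The converse implication in (d) is due to Cavalletti--Mondino \cite{CMo2}. The substance of the theorem is that each of the two first order conditions implies (U).

\annsubsection{Calibrated geodesics and their shadows}

From now on \eqref{LC} is assumed. Fix compact sets $P,Q\subset X$ and a continuous function $a:P\to\R$. Put $u_0=a$ on $P$, $u_0=+\infty$ elsewhere, and
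\[ u_t(z)=\min_{x\in P}\Bigl\{a(x)+\frac{d(x,z)^2}{2t}\Bigr\},\qquad t>0. \]
For $t>0$ the function $u_t$ is locally Lipschitz. Recall that for $\theta,\theta'>0$
\begin{equation}\label{tri}
\frac{d(x,y)^2}{\theta+\theta'}\le\frac{d(x,z)^2}{\theta}+\frac{d(z,y)^2}{\theta'},
\end{equation}
with equality if and only if $z\in Z_{\theta/(\theta+\theta')}(x,y)$. Hence
\begin{equation}\label{hl}
u_t(z')\le u_s(z)+\frac{d(z,z')^2}{2(t-s)},\qquad0\le s<t.
\end{equation}
We say that $(s,z)$ and $(t,z')$ are \emph{linked} if equality holds in \eqref{hl}. The definition of $u_t$ and the equality case of \eqref{tri} give three facts.
\begin{itemize}
\item[(F1)] Every $(t,z)$ with $t>0$ is linked to some $(0,x)$ with $x\in P$.
\item[(F2)] If $(s,z)$ and $(t,z')$ are linked, so are any two points on the graph of a geodesic $[s,t]\to X$ from $z$ to $z'$.
\item[(F3)] If $(s_2,z_2)$ is linked to $(s_1,z_1)$ and to $(s_3,z_3)$, where $s_1<s_2<s_3$, then these two are linked. Moreover, geodesics from $z_1$ to $z_2$ on $[s_1,s_2]$ and from $z_2$ to $z_3$ on $[s_2,s_3]$ concatenate to a geodesic.
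\end{itemize}
A geodesic $\gamma$ is \emph{calibrated} if $(0,\gamma_0)$ and $(1,\gamma_1)$ are linked. Summing \eqref{hl} along cycles shows that the pairs linked at two given times form a monotone set. The \emph{shadow} of a compact set $B\subset Q$ is the compact set
\[ D(B)=\{(t,\gamma_t)\,|\,t\in[0,1],\ \gamma\mbox{ calibrated},\ \gamma_1\in B\}. \]
By (F1)--(F3), if a point of $D(B)$ is linked to an earlier point, then every geodesic between the two is part of a calibrated geodesic ending in $B$. In particular the earlier point lies in $D(B)$, and the speed is less than $L:=\diam(P\cup Q)+1$.

All slices of all shadows lie in one compact set $X_0$. By a covering argument there are $r>0$ and $C\ge1$ such that \eqref{LC} holds whenever $y\in X_0$ and $A\subset\bar B_r(y)$ is compact. Below, $D=D(B)$ is any shadow and $\sigma=\pm1$ is a direction of time. No constant depends on $B$.

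\stat{Lemma 1.}{Let $0<\tau<\delta<r/L$, $s\in[0,1]$ and $s+\sigma\delta\in(0,1]$. For compact $A\subset D_s$ let $A^\tau$ be the compact set of those $z'\in D_{s+\sigma\tau}$ for which $(s+\sigma\tau,z')$ is linked to a point of $\{s\}\times A$. Then
\[ m(A^\tau)\ge(1-C\tau/\delta)\,m(A). \]}

\pf Put $E=D_{s+\sigma\delta}$, $\psi=-\sigma u_{s+\sigma\delta}$, $t=\tau/\delta$, and
\[ c(z,y)=\frac{d(z,y)^2}{2\delta}+\psi(y),\qquad c'(z',y)=\frac{d(z',y)^2}{2(\delta-\tau)}+\psi(y). \]
By \eqref{hl} we have $c(z,y)\ge-\sigma u_s(z)$, and for $z\in A$ equality is attained on $E$. So the minimizers of $c(z,\cdot)$ on $E$ are exactly the points linked to $(s,z)$. They satisfy $d(z,y)\le L\delta<r$.

Let $y_1,y_2,\dots$ be dense in $E$. For each $n$ split $A$ into Borel sets $A_{n,1},\dots,A_{n,n}$ according to the first index $i\le n$ which minimizes $c(z,y_i)$. If $z\in A_{n,i}$ and $z'\in Z_t(z,y_i)$, then \eqref{tri} gives
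\[ c(z,y_j)-c(z,y_i)\le c'(z',y_j)-c'(z',y_i)\qquad\mbox{for all }j\le n. \]
Hence $i$ is also the first index minimizing $c'(z',y_j)$ among $j\le n$, and so it is determined by $z'$. The sets $Z_t(A_{n,i},y_i)$, $i\le n$, are therefore disjoint.

Let $(z,z',y)$ be a limit point, as $n\to\infty$, of such triples $(z,z',y_i)$. Then $y$ minimizes $c(z,\cdot)$ on $E$ and $z'\in Z_t(z,y)$. Thus $d(z,y)<r$, and $z'\in A^\tau$ by (F2). Let $O$ be an open set containing $A^\tau$. By compactness, for large $n$ and all $i\le n$ we have $A_{n,i}\subset\bar B_r(y_i)$ and $Z_t(A_{n,i},y_i)\subset O$. Applying \eqref{LC} to compact subsets of the $A_{n,i}$ and summing over $i$ yields $m(O)\ge(1-Ct)m(A)$. Now shrink $O$. \epf

For the remainder of this subsection fix $0<\alpha<\beta<1$ and a number
\[ 0<\delta<\min\{r/L,\ \alpha/2,\ (1-\beta)/2\},\qquad\mbox{and put }\kappa=2C/\delta. \]

\stat{Lemma 2.}{For $s\in[\alpha,\beta]$ and $\sigma=\pm1$ there is a finite measure $\pi$ on curves of the form $\eta_\tau=\gamma_{s+\sigma\tau}$, $\tau\in[0,\delta]$, with $\gamma$ calibrated and $\gamma_1\in B$, such that
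\[ e_{0*}\pi=m|_{D_s},\qquad e_{\tau*}\pi\le e^{\kappa\tau}\,m|_{D_{s+\sigma\tau}}. \]
Consequently, for every Lipschitz function $f\ge0$ the function $M(t)=\int_{D_t}f\,dm$ is Lipschitz on $[\alpha,\beta]$.}

\pf We use the marriage theorem for measures. Let $\mu,\nu$ be finite measures on compact metric spaces, and let $R$ be a closed relation with $\mu(A)\le\nu(R(A))$ for all compact $A$. Then some measure on $R$ has first marginal $\mu$ and second marginal at most $\nu$. This is \cite[Theorem 11]{Str}, after adding to the first space a point which is related to everything and carries the missing mass.

Let $h=2^{-n}\delta$ with $n$ so large that $Ch/\delta\le1/2$. Then $(1-Ch/\delta)^{-1}\le e^{\kappa h}$. For $t=s+\sigma jh$ with $0\le j<2^n$, Lemma 1 and the marriage theorem give a Markov kernel from $D_t$ to $D_{t+\sigma h}$ which joins only linked points and maps $m|_{D_t}$ to a measure at most $e^{\kappa h}m|_{D_{t+\sigma h}}$. Compose these kernels, starting from $m|_{D_s}$, and join consecutive points by geodesics. By (F3) we obtain a measure on curves of the required form which satisfies the required bound at the multiples of $h$. These curves form a compact set, so we may take a weak limit along a subsequence as $n\to\infty$. The limit satisfies $e_{\tau*}\pi\le e^{\kappa\tau}m$ at dyadic multiples of $\delta$, and by continuity at all $\tau$. Its marginal at time $\tau$ is concentrated on $D_{s+\sigma\tau}$.

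For the last assertion note that
\begin{equation}\label{push}
e^{\kappa\tau}M(s+\sigma\tau)\ge\int f(\eta_\tau)\,d\pi=M(s)+\int\bigl(f(\eta_\tau)-f(\eta_0)\bigr)\,d\pi .
\end{equation}
The last integral is $O(\tau)$ uniformly in $s$, and both signs of $\sigma$ are allowed. \epf

The next lemma is the only place where a first order condition enters. It says that the measures $\pi$ have one and the same velocity, for all targets and for both directions of time.

\stat{Lemma 3.}{Let $(X,d,m)$ be infinitesimally strictly convex or first order non-branching, and let $f$ be Lipschitz. Then for almost every $s\in(\alpha,\beta)$ there is a bounded measurable function $b_s$ on $D(Q)_s$ with the following properties. It vanishes a.e.\ on every open set on which $f$ is constant. For every compact $B\subset Q$ and both signs of $\sigma$, the measure $\pi$ of Lemma 2 satisfies
\[ I(\tau):=\frac\sigma\tau\int\bigl(f(\eta_\tau)-f(\eta_0)\bigr)\,d\pi\ \longrightarrow\ \int_{D(B)_s}b_s\,dm\qquad\mbox{as }\tau\downarrow0. \]}

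\noindent{\it Proof in the strictly convex case.} Fix any $s\in(\alpha,\beta)$ and write $D=D(B)$. By (F3) all calibrated geodesics passing through $z\in D_s$ at time $s$ have the same length $\ell(z)$, and by compactness $\ell$ is continuous on $D_s$. For such a geodesic $\gamma$, \eqref{hl} gives
\[ u_1(\gamma_1)-\frac{d(\cdot,\gamma_1)^2}{2(1-s)}\ \le\ u_s\ \le\ a(\gamma_0)+\frac{d(\gamma_0,\cdot)^2}{2s}, \]
with equalities at $z$. Both bounds have pointwise Lipschitz constant at most $\ell(z)$ at $z$. Along $\gamma$ both are quadratic polynomials with derivative $\ell(z)^2$ at time $s$. Hence
\begin{equation}\label{cal}
|Du_s|\le\ell\ \mbox{ a.e.\ on }D_s,\qquad u_s(\eta_\tau)-u_s(\eta_0)=\sigma\tau\,\ell(\eta_0)^2+O(\tau^2),
\end{equation}
where the error is uniform in $\eta$.

The measures $e_{\tau*}(\ell(\eta_0)\pi)$ converge weakly to $\ell\,m|_{D_s}$ as $\tau\downarrow0$, and they are bounded by a fixed multiple of $m|_{X_0}$. So their integrals against bounded Borel functions converge too. Applying \eqref{ug} on the intervals $[0,\tau]$ we find, for locally Lipschitz $g$,
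\[ \limsup_{\tau\downarrow0}\frac1\tau\int|g(\eta_\tau)-g(\eta_0)|\,d\pi\le\int_{D_s}|Dg|\,\ell\,dm. \]
Take $g=u_s+\eps f$. By \eqref{cal},
\[ \limsup_{\tau\downarrow0}\eps I(\tau)\le\int_{D_s}\bigl(|Dg|\,\ell-\ell^2\bigr)\,dm\le\frac12\int_{D_s}\bigl(|Dg|^2-|Du_s|^2\bigr)\,dm . \]
Divide by $\eps$ and let $\eps\to0$ from either side. Dominated convergence gives
\[ \int_{D_s}D^-f(\nabla u_s)\,dm\le\liminf_{\tau\downarrow0}I(\tau)\le\limsup_{\tau\downarrow0}I(\tau)\le\int_{D_s}D^+f(\nabla u_s)\,dm . \]
Thus $b_s=D^+f(\nabla u_s)=D^-f(\nabla u_s)$ has the stated properties.

\smallskip

\noindent{\it Proof in the first order non-branching case.} Let $G$ be the set of $(t,z)\in D(Q)$ through which there passes a calibrated geodesic $\gamma$, ending in $Q$, such that $f\circ\gamma$ is differentiable at $t$. This set is the projection of a Borel set, hence measurable. We claim that $G_t$ has full measure in $D(Q)_t$ for almost every $t\in(\alpha,\beta)$.

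By Lemma 2 the function $v(t)=m(D(Q)_t)$ is Lipschitz on $[\alpha,\beta]$. Take the measure $\pi$ for $B=Q$, $\sigma=1$ and a rational time $s\in(\alpha,\beta)$. Each $f\circ\eta$ is Lipschitz. So by Fubini's theorem, for almost every $\tau$, $\pi$-almost every curve has $\eta_\tau\in G_{s+\tau}$. For such $\tau$ with $s+\tau\le\beta$ we get $e^{\kappa\tau}m(G_{s+\tau})\ge v(s)$, and hence
\[ m\bigl(D(Q)_{s+\tau}\setminus G_{s+\tau}\bigr)\le v(s+\tau)-e^{-\kappa\tau}v(s)\le\mbox{const}\cdot\tau . \]
The constant does not depend on $s$. For almost every $t$ this bound holds with $\tau=t-s$ for all rational $s<t$ close to $t$, which proves the claim.

The endpoints of calibrated geodesics form a monotone set. Hence for almost every $s$ and $m$-almost every $z\in D(Q)_s$, all calibrated geodesics through $(s,z)$ are tangent to one another there, and along one of them $f$ is differentiable at $s$. So $f$ is differentiable at $s$ along all of them, with a common derivative $b_s(z)$. The assertion follows by dominated convergence. \epf

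\stat{Proposition 3.}{Under either hypothesis of Lemma 3, let $B_1,B_2\subset Q$ be compact and $W=D(B_1)\cap D(B_2)$. Then $w(t)=m(W_t)$ is Lipschitz on $[\alpha,\beta]$, and $|w'|\le3\kappa w$ almost everywhere.}

\pf Let $f\ge0$ be Lipschitz with compact support. Put $B_3=B_1\cup B_2$ and $M_i(t)=\int_{D(B_i)_t}f\,dm$. Consider a time $s$ at which Lemma 3 applies and the three functions $M_i$ are differentiable. Expanding \eqref{push} to first order in $\tau$ gives
\[ \sigma M_i'(s)+\kappa M_i(s)\ge\sigma\int_{D(B_i)_s}b_s\,dm,\qquad\sigma=\pm1, \]
that is,
\[ \Bigl|M_i'(s)-\int_{D(B_i)_s}b_s\,dm\Bigr|\le\kappa M_i(s)\le\kappa\int f\,dm . \]
Since $D(B_3)=D(B_1)\cup D(B_2)$, we have $\one_W=\one_{D(B_1)}+\one_{D(B_2)}-\one_{D(B_3)}$. Therefore $M_W(t)=\int_{W_t}f\,dm$ is Lipschitz, and for almost every $s$
\begin{equation}\label{ie}
\Bigl|M_W'(s)-\int_{W_s}b_s\,dm\Bigr|\le3\kappa\int f\,dm .
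\end{equation}
Taking $f=1$ on $X_0$ shows that $w$ is Lipschitz.

Let $\mathcal F$ be the countable family of functions $(1-j\dist(\cdot,V))_+$, where $j\in\mathbb N$ and $V$ is a finite union of open balls from a countable base. Fix a time $s$ at which \eqref{ie} holds for all $f\in\mathcal F$. Given an open set $O\supset W_s$, choose $f\in\mathcal F$ supported in $O$ and equal to $1$ on an open set $V\supset W_s$. Because $W$ is compact, $W_t\subset V$ for all $t$ near $s$. So $M_W=w$ near $s$. Also $b_s=0$ a.e.\ on $W_s$. Thus \eqref{ie} gives $|w'(s)|\le3\kappa\,m(O)$, and shrinking $O$ yields $|w'(s)|\le3\kappa\,m(W_s)$. \epf

\annsubsection{Proof of the theorem}

We first reduce monotone sets to calibrated ones. The closure of a monotone set is monotone, and it is an increasing union of compact sets. Let $\Sigma$ be compact and monotone, with projections $P$ and $P'$. By Rockafellar's construction \cite[Theorem 5.10]{V} there are real functions $\varphi$ on $P$ and $\psi$ on $P'$ with $\varphi(x)+\psi(y)\le d(x,y)^2/2$ and equality on $\Sigma$. We may take $\varphi=\inf_{y\in P'}\{d(\cdot,y)^2/2-\psi(y)\}$, which is Lipschitz on $P$. With $a=-\varphi$, every geodesic over $\Sigma$ is calibrated.

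\smallskip

\noindent{\it Each first order condition implies {\rm(U)}.} By the reduction it suffices to show that at most one calibrated geodesic starts at $m$-almost every point of $P$. Let $B_1,B_2$ be disjoint closed balls, $Q=B_1\cup B_2$, and let $W$ and $w$ be as in Proposition 3. Suppose that $A=W_0$ has positive measure.

Apply Lemma 1, with $s=0$, $\sigma=1$ and some admissible $\delta_0$, to each of the two shadows. We obtain subsets of $D(B_1)_\tau$ and of $D(B_2)_\tau$, each of measure at least $(1-C\tau/\delta_0)m(A)$, and both contained in the closed $L\tau$-neighbourhood of $A$. Hence
\[ w(\tau)\ge2(1-C\tau/\delta_0)\,m(A)-m\bigl(\{\dist(\cdot,A)\le L\tau\}\bigr). \]
As $A$ is compact, the right hand side tends to $m(A)$ for $\tau\downarrow0$. So $w(\alpha)>0$ for some $\alpha\in(0,1)$. On the other hand $W_\beta$ is empty as soon as $2L(1-\beta)<\dist(B_1,B_2)$. Fix such a $\beta\in(\alpha,1)$. Proposition 3 and Gronwall's lemma give
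\[ 0=w(\beta)\ge e^{-3\kappa(\beta-\alpha)}w(\alpha)>0, \]
a contradiction. Thus $m(W_0)=0$.

Countably many pairs of disjoint closed balls separate all pairs of distinct points. So for almost every $x\in P$ all calibrated geodesics starting at $x$ have the same endpoint. Finally, the restriction of a calibrated geodesic to $[0,t]$, reparametrized on $[0,1]$, is calibrated for the function $ta$ in place of $a$. Applying the result to all rational $t\in(0,1]$ shows that for almost every $x$ the whole geodesic is unique. This proves (a) and one half of (b).

\smallskip

\noindent{\it The other half of {\rm(b)}.} Assume (U), and let $\Sigma$ be compact and monotone. Fix $s\in(0,1)$. As $\gamma$ ranges over the geodesics over $\Sigma$, the pairs $(\gamma_s,\gamma_1)$ form a monotone set by (F2), and so do the pairs $(\gamma_s,\gamma_0)$. By (U), at most one geodesic over $\Sigma$ passes through $m$-almost every $z$ at time $s$. The set of $(s,z)$ through which two of them pass is a countable union of compact sets, so it is negligible by Fubini's theorem.

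\smallskip

\noindent{\it Proof of {\rm(c)}.} The first assertion is (U) for $\Sigma=X\times\{y\}$. Next, optimal plans exist because $X$ is proper and geodesic. The average of two optimal plans between $\mu_0$ and $\mu_1$ is optimal, so its support lies over a monotone set. By (U), $\mu_0$-almost every point is the starting point of only one geodesic in this support. The two plans therefore coincide and are induced by a map. In particular they are concentrated on a set of geodesics with distinct starting points.

\smallskip

\noindent{\it Proof of {\rm(d)}.} In an essentially non-branching $MCP(K,N)$ space every optimal plan with absolutely continuous initial measure is induced by a map from starting points to geodesics \cite[Theorem 1.1]{CMo2}. Suppose that (U) fails for a compact monotone $\Sigma$. By measurable selection there are two Borel maps which assign distinct geodesics over $\Sigma$ to each point of a set of positive measure. The average of the corresponding normalized plans is optimal, and it is not induced by a map. This is a contradiction. \epf

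\annsubsection{Segment inequality, globalization and stability}

Once cut loci are negligible, the argument of \cite{vR} applies. We repeat it to record the constant.

\stat{Corollary 1. (Segment and $L^1$-Poincar\'e inequalities)}{Let $(X,d,m)$ satisfy $MCP(K,N)$, $K\le0$, and be infinitesimally strictly convex or first order non-branching. Then $m\otimes m$-almost every pair $(x,y)$ is joined by a unique geodesic $\gamma^{xy}$. Let $B_R$ be a ball and $C_R=2^Ne^{R\sqrt{(N-1)|K|}}$. For Borel sets $A_1,A_2\subset B_R$ and Borel $g\ge0$,
\[ \int_{A_1}\int_{A_2}\int_0^1g(\gamma^{xy}_t)\,dt\,m(dy)\,m(dx)\le\frac{C_R}2\bigl(m(A_1)+m(A_2)\bigr)\int_{B_{2R}}g\,dm . \]
If $h$ is an upper gradient of $f\in L^1(B_R)$ and $f_{B_R}$ is the mean of $f$ on $B_R$, then
\[ \int_{B_R}|f-f_{B_R}|\,dm\le2RC_R\int_{B_{2R}}h\,dm . \]}

\pf The first assertion follows from part (c) of the theorem and Fubini's theorem. For fixed $y\in A_2$ the measure $\Pi$ in the definition of $MCP(K,N)$ must be the image of $m|_{A_1}$ under $x\mapsto\gamma^{xy}$. These geodesics stay in $B_{2R}$ and have length at most $2R$. So \eqref{beta} gives
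\[ \int_{A_1}g(\gamma^{xy}_t)\,m(dx)\le C_R\int_{B_{2R}}g\,dm\qquad\mbox{for }t\le1/2 . \]
Integrate over $y\in A_2$ and $t\in[0,1/2]$. For $t\in[1/2,1]$ exchange the roles of $x$ and $y$, using $\gamma^{xy}_t=\gamma^{yx}_{1-t}$. This proves the segment inequality. For the Poincar\'e inequality take $A_1=A_2=B_R$ and use $|f(x)-f(y)|\le2R\int_0^1h(\gamma^{xy}_t)\,dt$. \epf

Rajala \cite{R2} showed that $CD_{loc}(K,N)$ does not imply $CD(K,N)$ in general. His example is built from the maximum norm, and some such feature is unavoidable.

\stat{Corollary 2. (Local-to-global)}{Let $K\in\R$. An infinitesimally strictly convex $CD_{loc}(K,N)$ space satisfies $CD(K,N)$, and the defining inequality holds along every Wasserstein geodesic between absolutely continuous measures.}

\pf By Proposition 2 and the theorem the space is essentially non-branching. Essentially non-branching geodesic $CD_{loc}(K,N)$ spaces satisfy $CD(K,N)$; this is due to Cavalletti--Milman \cite{CMi} for finite $m$ and to Li \cite{Li} in general. By part (c) of the theorem there is only one Wasserstein geodesic, and one optimal coupling, between two absolutely continuous measures. \epf

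Ambrosio \cite[Section 9]{A} asked for a stable class of essentially non-branching spaces larger than the Riemannian one. Han--Liu \cite{HL} found such classes, containing smooth norms close to Euclidean ones. In finite dimension one can prescribe an arbitrary modulus. Take $q=2$, write $\|Df\|$ for the $L^2(m)$-norm of the weak gradient, and let $\omega:[0,\infty)\to[0,\infty)$ be continuous with $\omega(t)=o(t)$ as $t\to0$.

\stat{Corollary 3. (Stable classes)}{The class of $CD(K,N)$ spaces on which
\begin{equation}\label{sm}
\|D(g+f)\|+\|D(g-f)\|\le2+\omega(\|Df\|)\qquad\mbox{for all }f,g\in W^{1,2},\ \|Dg\|\le1,
\end{equation}
is closed under pointed measured Gromov--Hausdorff convergence, and all its members are essentially non-branching.}

\pf If $\|Dg\|=1$, then \eqref{sm} shows that the convex function $\eps\mapsto\|D(g+\eps f)\|$ is differentiable at $0$. The one-sided derivatives of its square are $2\int D^\pm f(\nabla g)\,dm$. Since $D^-f(\nabla g)\le D^+f(\nabla g)$, the two functions agree almost everywhere. So the space is infinitesimally strictly convex, and the theorem applies.

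The condition $CD(K,N)$ is stable \cite{St,V}. Along a convergent sequence of such spaces the Cheeger energies converge in the sense of Mosco \cite[Theorem 6.8]{GMS}. This means that $\|D\cdot\|$ is lower semicontinuous under weak $L^2$-convergence, and that any $f,g\in W^{1,2}$ on the limit space are strong $L^2$-limits of functions $f_n,g_n$ with $\|Df_n\|\to\|Df\|$ and $\|Dg_n\|\to\|Dg\|$. If $\|Dg\|<1$, then \eqref{sm} for $f_n,g_n$ passes to the limit. The case $\|Dg\|=1$ follows by continuity. \epf

\noindent{\it Examples.} Every $RCD(K,N)$ space satisfies \eqref{sm} with $\omega(t)=t^2$. The space $\R^n$ with Lebesgue measure and any strictly convex norm satisfies $CD(0,n)$. It also satisfies \eqref{sm} for some $\omega$, because $L^2$-spaces with values in a uniformly smooth space are uniformly smooth (\cite{Day} and duality). Suppose instead that the unit sphere contains a segment $[v,v']$. Move the unit ball by $v$, and then move half of its mass by $v$ and the other half by $v'$. This is an optimal plan, since all its geodesics have length $2$ and the mean displacement has norm $2$, and it branches. So for normed spaces the hypothesis in part (a) is also necessary.

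The tripod with its length measure is infinitesimally strictly convex and is not essentially non-branching. It satisfies $m(Z_t(A,y))\ge\frac12(1-t)m(A)$. Hence the factor $1-Ct$ in \eqref{LC} cannot be replaced by a factor which is merely bounded below for small $t$.

\medskip

\noindent{\it Remark.} Strict convexity was used only at the differentials of the potentials $u_s$. In an arbitrary $MCP(K,N)$ space a given optimal transport can therefore branch on a set of positive measure only if its potentials have a multivalued gradient, in the sense that $D^-f(\nabla u_s)<D^+f(\nabla u_s)$ on a set of positive measure for some $f$ and $s$. Like essential non-branching itself, our conclusions concern one optimal transport at a time. We do not claim that the centers of all embedded tripods, as considered in \cite{vR}, form a null set, nor that essential non-branching implies infinitesimal strict convexity in general.

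\end{document}
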